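\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=2cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\SP}{\mathrm{SP}}
\newcommand{\MMS}{\mathrm{MMS}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{\bf A short proof of the asymptotic formula for the maximum size of Sperner partition systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In an \emph{$(n,k)$-Sperner partition system}, an $n$-set is partitioned into $k$ nonempty classes in several ways, and classes from different partitions are never nested. Chang, Colbourn, Gowty, Horsley and Zhou proved that, as $\frac nk\to\infty$ and under certain further conditions on $n$ and $k$, the largest possible number of partitions is asymptotic to an upper bound of Meagher, Moura and Stevens. We give a short proof that uses one construction for all $n$ and $k$. It also shows that the further conditions are unnecessary.
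\end{abstract}

\section{Introduction}

A family of sets is a \emph{Sperner family} if none of its members contains another. The analogous notion for partitions is due to Meagher, Moura and Stevens \cite{MeaMouSte}. A set of partitions of an $n$-set into $k$ nonempty classes is an \emph{$(n,k)$-Sperner partition system} if $A\nsubseteq B$ whenever $A$ and $B$ are classes of different partitions. We write $\SP(n,k)$ for the largest size of such a system. Throughout, $c$ and $r$ are the quotient and remainder when $n$ is divided by $k$.

It is proved in \cite{MeaMouSte} that $\SP(n,k)\leq\MMS(n,k)$, where
\[\MMS(n,k)=\frac{\binom nc}{k-r+\frac{r(c+1)}{n-c}},\]
and that equality holds when $r=0$. The exact value is also known for $k=2$ (see \cite{LiMea}). The main theorem of Chang, Colbourn, Gowty, Horsley and Zhou \cite[Theorem~1]{CCGHZ} says that, for $k\geq3$ and $c\to\infty$, we have $\SP(n,k)\sim\MMS(n,k)$ in each of two situations:
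\begin{itemize}
\item $n$ is even and $r\notin\{1,k-1\}$;
\item $k-r\to\infty$.
\end{itemize}
Gowty and Horsley \cite{GowHor} later used integer programs to handle the other cases with $n$ even, apart from $k=3$ and $n\equiv2\pmod 6$, for which they gave numerical evidence. We give a short proof of a statement that contains these asymptotic results.

\begin{theorem}\label{t:main}
If $n$ and $k$ are integers with $n\to\infty$, $k\geq2$ and $k=o(n)$, then $\SP(n,k)\sim\MMS(n,k)$.
\end{theorem}

To our knowledge, this is new in the case left open in \cite{GowHor}, and also for odd $n$ with $k\geq3$, $r\neq0$ and $k-r$ bounded. Our argument is purely asymptotic, and does not replace the explicit bounds for small parameters in \cite{CCGHZ}.

As in \cite{CCGHZ}, we fix a set $Y$ containing half of the points and reduce the problem to choosing the numbers $|S\cap Y|$ for the classes $S$. In \cite{CCGHZ} these numbers are arranged in balanced pairs and triples. That requires a six-case induction to find the triples, two constructions according to the parity of $ck$, the analysis of an optimal threshold for each construction, and a further argument for odd $n$. We avoid all of these steps by using two ideas. First, we separate the classes of size $c$ from those of size $c+1$ by the \emph{residue} of $|S\cap Y|$ modulo a large constant, giving an interval of residues to each size. The best lengths for the two intervals can be read off from the upper bound. Second, we choose all $k$ numbers for a partition at once, by taking the inner products of one random vector with the sides of a closed polygon. Their sum is then automatically constant.

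Section~\ref{s:prelims} reduces the problem to finding a suitable random vector of $k$ integers. We construct this vector in Section~\ref{s:construction} and deduce Theorem~\ref{t:main} in Section~\ref{s:proof}. Besides the upper bound, we quote only four classical facts: the integrality of network flows and the theorems of Carath\'eodory, Archimedes and de Moivre--Laplace. Each is stated where it is used.

\section{Preliminaries}\label{s:prelims}

Assume that $n\geq k\geq2$, and write $M=\MMS(n,k)$. Our partitions will have $k_c=k-r$ classes of size $c$ and $k_{c+1}=r$ classes of size $c+1$. Let $c_1\leq\cdots\leq c_k$ be these $k$ sizes. For $h\in\{c,c+1\}$, let
\[\alpha_h=k_hM\Big/\binom nh,\]
the proportion of all $h$-sets that $M$ such partitions would use. Then
\begin{equation}\label{e:alpha}
\alpha_c+\alpha_{c+1}=1\qquad\text{and}\qquad \alpha_{c_1}=\alpha_{c_2}\geq\alpha_{c_j}>0\quad\text{for all }j.
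\end{equation}
The first statement is the definition of $M$. The second holds because $\alpha_{c+1}/\alpha_c=\frac{cr+r}{(k-r)(c(k-1)+r)}$ is at most $1$, and equals $1$ when $k-r=1$.

Fix an $n$-set $X$ and a subset $Y$ of size $m=\lfloor\frac n2\rfloor$. The \emph{type} of a set $S\subseteq X$ is $(|S|,|S\cap Y|)$, so there are $N(h,i)=\binom mi\binom{n-m}{h-i}$ sets of type $(h,i)$. A \emph{pattern} is an integer vector $t=(t_1,\ldots,t_k)$ with sum $m$ such that $0\leq t_j\leq c_j$ for each $j$. A partition $(S_1,\ldots,S_k)$ of $X$ \emph{realises} $t$ if each $S_j$ has type $(c_j,t_j)$. Let $d_t(h,i)$ be the number of indices $j$ with $(c_j,t_j)=(h,i)$.

Our first lemma is a form of Baranyai's theorem \cite{Bar}, and does the job for which a theorem of Bryant \cite{Bry} is used in \cite{CCGHZ}. We include the standard proof (see \cite{BroSch}). It uses the integrality of network flows in the following form: real weights on the edges of a bipartite multigraph can each be rounded to their floor or ceiling so that the total weight at every vertex also becomes its floor or ceiling.

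\begin{lemma}\label{l:realise}
Let $T$ be a finite list of patterns such that $\sum_{t\in T}d_t(h,i)\leq N(h,i)$ for every type $(h,i)$. Then the patterns in $T$ can be realised by partitions of $X$ so that no class is used twice.
\end{lemma}

\begin{proof}
Form an array of empty cells with a row for each $t\in T$, and prescribe the type $(c_j,t_j)$ for the $j$th cell of that row. We place the points of $X$ one at a time, each in one cell of every row. When the set of placed points is $Z$, a \emph{completion} of a cell is a set $S$ of its prescribed type such that $S\cap Z$ is its current content. Cells with the same prescribed type and the same content form a \emph{group}. We maintain the condition that every group has at least as many completions as cells. This holds initially by hypothesis. When $Z=X$ it proves the lemma, because the only possible completion of a cell is then its content.

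Let $x$ be the next point, and let $R$ be the set of unplaced points in whichever of $Y$ and $X\setminus Y$ contains $x$. Give weight $e/|R|$ to a cell that still needs $e$ points of $R$. This is the proportion of its completions that contain $x$, and the weights in each row sum to $1$. Regard each cell as an edge joining its row to its group, round the weights as above, and put $x$ in the cells whose new weight is $1$. There is one such cell in each row.

Consider a group with $g$ cells of original weight $w$, and with $g'\geq g$ completions. At most $\lceil gw\rceil$ of its cells receive $x$, and at most $g-\lfloor gw\rfloor=\lceil g(1-w)\rceil$ do not. The two resulting groups have $g'w$ and $g'(1-w)$ completions respectively. These numbers are integers, so the condition is maintained.
\end{proof}

By a \emph{value} of a random variable we mean one that it takes with positive probability. Call a random pattern $t$ \emph{separated} if $i'-i\notin\{0,1\}$ whenever $i$ is a value of some $t_j$ with $c_j=c$ and $i'$ is a value of some $t_{j'}$ with $c_{j'}=c+1$.

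\begin{lemma}\label{l:reduction}
Let $t$ be a separated random pattern, and let $p>0$ be a real number such that $p\,\mathbb E[d_t(h,i)]\leq N(h,i)$ for every type $(h,i)$. Then $\SP(n,k)\geq p-2c-4$.
\end{lemma}

\begin{proof}
There are $2c+3$ types with $h\in\{c,c+1\}$, so we may view $d_t$ as a vector in $\mathbb R^{2c+3}$. Carath\'eodory's theorem says that a point in the convex hull of a subset of $\mathbb R^D$ is a convex combination of at most $D+1$ of its elements. Hence $\mathbb E[d_t]$ is a convex combination $\sum_s\rho_sd_s$ over at most $2c+4$ values $s$ of $t$. Apply Lemma~\ref{l:realise} to $\lfloor p\rho_s\rfloor$ copies of each $s$, to obtain at least $p-2c-4$ partitions with distinct classes. If two classes satisfied $A\subsetneq B$, we would have $|A|=c$, $|B|=c+1$ and $|B\cap Y|-|A\cap Y|\in\{0,1\}$. This is impossible because $t$ is separated.
\end{proof}

\section{Main construction}\label{s:construction}

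The next lemma produces random integers with a constant sum. It combines two known devices. One is the constant-sum coupling of elliptical distributions from the theory of joint mixability (see \cite{WanWan,WanPenYan}), and the other is the rounding used in systematic sampling \cite{Mad}.

\begin{lemma}\label{l:polygon}
Let $W$ be a random vector in $\mathbb R^3$ whose distribution is invariant under rotations and whose first coordinate has density $f$. Let $a_1,\ldots,a_k$ be real numbers with integer sum, and let $w_1,\ldots,w_k$ satisfy $w_1=w_2\geq w_j>0$ for all $j$. Then there are random integers $y_1,\ldots,y_k$ such that $\sum_jy_j=\sum_ja_j$ and, for every $j$ and every integer $i$,
\[\Pr(y_j=i)\leq\frac1{w_j}\sup_{|x-i|<1}f\Big(\frac{x-a_j}{w_j}\Big).\]
\end{lemma}

\begin{proof}
There are vectors $v_1,\ldots,v_k\in\mathbb R^3$ with lengths $w_1,\ldots,w_k$ and sum zero. Indeed, choose $v_3,\ldots,v_k$ along a line, directing each against the sum of the previous ones. Their sum has length at most $w_1$, so $v_1$ and $v_2$ can complete a (possibly degenerate) isosceles triangle. Let $x_j=a_j+\langle W,v_j\rangle$. Then $\sum_jx_j=\sum_ja_j$ and, by rotational invariance, $x_j$ has density $\frac1{w_j}f(\frac{x-a_j}{w_j})$.

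Let $s_0$ be uniform on $[0,1)$ and independent of $W$, and put
\[s_j=s_0+x_1+\cdots+x_j,\qquad y_j=\lfloor s_j\rfloor-\lfloor s_{j-1}\rfloor.\]
The sum of the $y_j$ telescopes to $\sum_ja_j$. Given $W$, the fractional part $u$ of $s_{j-1}$ is uniform on $[0,1)$, so $u$ is independent of $x_j$. Finally, $y_j=i$ exactly when $x_j$ lies in $[i-u,i+1-u)$, which is a subinterval of $(i-1,i+1)$ of length $1$. Conditioning on $u$ gives the bound.
\end{proof}

We apply this lemma twice, once to choose the residues of the $t_j$ and once to choose their quotients. Fix a positive integer $L$. Our modulus will be $Q=L+5$. Let $\lambda$ be the probability that a standard Gaussian vector in $\mathbb R^3$ has length at most $L$, and let
\[\phi(x)=\frac{e^{-x^2/2}}{\sqrt{2\pi}},\qquad \sigma=\sqrt{\frac{c(n-c)}{4n}}.\]
Note that $\frac c8\leq\sigma^2\leq\frac c4$. From now on, asymptotic notation refers to $c\to\infty$ with $L$ fixed, and is uniform in all other parameters.

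\begin{lemma}\label{l:construction}
For sufficiently large $c$, there is a separated random pattern $t$ such that every value $i$ of every $t_j$ satisfies $i=\frac c2+O(\sqrt c)$ and
\begin{equation}\label{e:marginal}
\Pr(t_j=i)\leq(1+o(1))\,\frac{Q}{\lambda L\alpha_{c_j}}\cdot\frac1\sigma\,\phi\Big(\frac{i-c/2}\sigma\Big).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{e:alpha}, for any real $\theta$ the intervals
\[I_c=[\theta,\ \theta+\alpha_cL]\qquad\text{and}\qquad I_{c+1}=[\theta+\alpha_cL+3,\ \theta+L+3]\]
have lengths $\alpha_cL$ and $\alpha_{c+1}L$. Let $a_j$ be the midpoint of $I_{c_j}$, let $w_j$ be half its length, and choose $\theta$ so that $\sum_ja_j=m$. Let $W$ be uniform on the unit sphere in $\mathbb R^3$. By Archimedes' theorem, its first coordinate is uniform on $[-1,1]$. In view of \eqref{e:alpha}, Lemma~\ref{l:polygon} gives random integers $y_1,\ldots,y_k$ with sum $m$ such that every value $a$ of $y_j$ is at distance less than $1$ from $I_{c_j}$ and satisfies
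\begin{equation}\label{e:fine}
\Pr(y_j=a)\leq\frac1{L\alpha_{c_j}}.
\end{equation}
All these values lie in the open interval $(\theta-1,\theta+L+4)$ of length $Q$. So does the average $\frac mk=\frac c2+O(1)$ of the $y_j$, and hence $y_j=\frac c2+O(1)$.

Now let $W$ be a standard Gaussian vector in $\mathbb R^3$ conditioned to have length at most $L$. The density of its first coordinate is at most $\phi/\lambda$ and vanishes outside $[-L,L]$. Lemma~\ref{l:polygon}, this time with $a_j=0$ and $w_j=\sigma/Q$, gives random integers $z_1,\ldots,z_k$ with sum $0$ such that every value $b$ of $z_j$ satisfies $b=O(\sqrt c)$ and
\begin{equation}\label{e:coarse}
\Pr(z_j=b)\leq\frac Q{\lambda\sigma}\sup_{|x-b|<1}\phi\Big(\frac{Qx}\sigma\Big).
\end{equation}

Take $(y_1,\ldots,y_k)$ and $(z_1,\ldots,z_k)$ to be independent, and define
\[t_j=y_j+Qz_j.\]
Then $\sum_jt_j=m$ and $t_j=\frac c2+O(\sqrt c)$, so $t$ is a pattern when $c$ is large. If integers $a$ and $a'$ are at distance less than $1$ from $I_c$ and $I_{c+1}$ respectively, then $1<a'-a<Q$, so $a'-a\not\equiv0,1\pmod Q$. Since $t_j\equiv y_j\pmod Q$, it follows that $t$ is separated.

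The values of $y_j$ are distinct modulo $Q$. So a value $i$ of $t_j$ equals $a+Qb$ for unique values $a$ of $y_j$ and $b$ of $z_j$, and $\Pr(t_j=i)=\Pr(y_j=a)\Pr(z_j=b)$. When $|x-b|<1$ we have $Qx=i-\frac c2+O(1)$, so $\frac{Qx}\sigma$ differs by $o(1)$ from the bounded quantity $\frac{i-c/2}\sigma$. The supremum in \eqref{e:coarse} is therefore $(1+o(1))\phi(\frac{i-c/2}\sigma)$, and multiplying \eqref{e:fine} by \eqref{e:coarse} gives \eqref{e:marginal}.
\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:proof}

It remains to compare \eqref{e:marginal} with the number of sets of each type. The de Moivre--Laplace theorem (see \cite[Chapter~VII]{Fel}) states that, as $\ell\to\infty$,
\[\binom{\ell}{\ell/2+x}\sim2^\ell\sqrt{\frac2{\pi\ell}}\;e^{-2x^2/\ell},\]
uniformly for $x=O(\sqrt\ell)$ such that $\frac\ell2+x$ is an integer.

\begin{proof}[Proof of Theorem~\ref{t:main}]
The hypotheses give $c\to\infty$ and $n-c\geq c$. Fix $L$, and let $t$ be given by Lemma~\ref{l:construction}. Let $i=\frac c2+x$ be a value of $t_j$, so that $x=O(\sqrt c)$, and let $h=c_j$. Then $i=\frac h2+x+O(1)$ and $m-i=\frac{n-h}2-x+O(1)$, so three applications of the de Moivre--Laplace theorem give
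\[\frac{N(h,i)}{\binom nh}=\frac{\binom hi\binom{n-h}{m-i}}{\binom nm}\sim\sqrt{\frac{2n}{\pi c(n-c)}}\,\exp\Big(-\frac{2x^2}c-\frac{2x^2}{n-c}\Big)=\frac1\sigma\,\phi\Big(\frac x\sigma\Big).\]
Substitute this into \eqref{e:marginal}, use $\alpha_h\binom nh=k_hM$, and sum over the $k_h$ indices $j$ with $c_j=h$. We obtain
\[\mathbb E[d_t(h,i)]\leq(1+o(1))\,\frac Q{\lambda L}\cdot\frac{N(h,i)}M.\]
This also holds for the types that never occur, since then the left side is zero. Hence, by Lemma~\ref{l:reduction},
\[\SP(n,k)\geq(1-o(1))\,\frac{\lambda L}{L+5}\,M-2c-4.\]
For $c\geq3$ we have $M\geq\frac1k\binom nc\geq\frac1n\binom n3$, so $2c+4=o(M)$. Thus $\liminf\SP(n,k)/M\geq\frac{\lambda L}{L+5}$ for every $L$, and this bound tends to $1$ as $L\to\infty$. Since $\SP(n,k)\leq M$, the theorem follows.
\end{proof}

\end{document}
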